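\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fn}{\mathfrak n}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bS}{\mathbf S}
\newcommand{\bU}{\mathbf U}
\newcommand{\tX}{\widetilde X}
\newcommand{\tY}{\widetilde Y}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\reg}{\mathrm{reg}}
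\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\tr}{tr}

\title{The structure of subvarieties of complex nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32J18, 22E25; Secondary 32Q45, 14K12, 53C30}

\begin{document}

\begin{abstract}
The Dolbeault cohomology of a complex nilmanifold is now known to be computed by its Lie algebra. We determine the structure of its analytic subvarieties, for every left-invariant complex structure and every lattice: the normalisation of a subvariety is fibred in sub-nilmanifolds, without singular fibres, over a projective variety of general type. We deduce that the Zariski closure of an entire curve is a sub-nilmanifold and that the Green--Griffiths--Lang conjecture holds for all subvarieties.

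This extends the theorems of Ueno, Kawamata and Bloch--Ochiai from tori to all complex nilmanifolds. The method needs neither a holomorphic fibration nor holomorphic vector fields on the ambient manifold.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a simply connected nilpotent real Lie group, $\Gamma\subset G$ a lattice and $J$ an integrable left-invariant complex structure on $G$. The compact complex manifold $M=(\Gamma\backslash G,J)$ is called a complex nilmanifold. If $G$ is abelian it is a complex torus, and in all other cases it carries no K\"ahler metric \cite{BG}. A basic question is how much of the complex geometry of $M$ is governed by the Lie algebra $\g$ of $G$.

For cohomology the answer is known. The Dolbeault analogue of Nomizu's theorem \cite{Nom} was first proved for nilmanifolds built from holomorphic torus bundles \cite{CF,CFGU}. Fino, Rollenske and Ruppenthal \cite{FRR} completed the case of real dimension six, which required them to treat nilmanifolds that are not fibred over any smaller one. Hasegawa, Sillari and Tomassini \cite{HST} recently proved it in general. It is also known that the universal cover of $M$ is $\C^n$ \cite{HRSTW} and that holomorphic maps between complex nilmanifolds are affine \cite{Weh}.

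Much less is known about subvarieties, which, unlike cohomology, depend on the lattice. For tori the picture is classical. By Ueno's theorem \cite[\S10]{Uen} a subvariety of a torus is a bundle of subtori over a variety of general type. Kawamata \cite{Kaw81} extended this to varieties that are finite over an abelian variety, and by the Bloch--Ochiai theorem \cite{Och,Kaw80,GG} the Zariski closure of an entire curve is a translate of a subtorus. Huckleberry and Winkelmann \cite{HW,Win} carried much of this theory over to complex parallelisable manifolds, and in that case our results overlap with theirs. Rogov \cite{Rog} studied submanifolds of Iwasawa manifolds. Abasheva and Verbitsky \cite{AV} showed that all subvarieties are locally homogeneous for a general complex structure in an abelian hypercomplex family; see also \cite{Gor}. For arbitrary $J$, Fino, Grantcharov and Verbitsky \cite{FGV} determined the meromorphic functions on $M$ itself.

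The classical arguments use that a complex Lie group acts transitively on $M$, and the inductive ones use that $M$ is a tower of torus bundles. A general complex nilmanifold has neither property. Right translations are not holomorphic and left translations do not descend to $M$, so a subvariety cannot be moved. As the examples in \cite{FRR} show, there may also be nothing to induct on.

We prove that Ueno's theorem nevertheless holds on every complex nilmanifold (Theorem~\ref{thm: main}). Let $Z\subset M$ be an irreducible subvariety and let $G_0\subset G$ be the connected stabiliser of a component of its preimage in $G$. Then $G_0$ is rational, its orbits in that component are complex, and they define a fibration of the normalisation of $Z$ in sub-nilmanifolds. The base is a projective variety of general type which is finite over an abelian variety. In particular the Kodaira dimension of $Z$ is non-negative, and it vanishes exactly when $Z$ is a sub-nilmanifold. Up to an \'etale cover the same structure exists on every normal variety that is finite over $M$ (Theorem~\ref{thm: finite}), which gives a bimeromorphic characterisation of complex nilmanifolds.

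As applications we prove the Bloch--Ochiai and Ax--Lindemann theorems for $M$ and the Green--Griffiths--Lang conjecture for its subvarieties (Theorem~\ref{thm: entire}). We also show that every holomorphic fibration of $M$ comes from a rational $J$-invariant ideal, and we extend the theorem of \cite{HST} to all complex submanifolds of $M$. Nilpotency is essential, because a solvmanifold can contain a Hopf manifold (Example~\ref{ex: solv}).

The proof replaces translations on $M$ by the action of the complexification of $G$ on the universal cover. The jets of $Z$ define higher Gauss maps, but only up to the action of the unipotent group $\exp\g^{0,1}$. The invariants of this action turn out to be quotients of pluricanonical forms on $Z$. Their level sets are compact in $M$ and algebraic in the universal cover, and this forces them to be sub-nilmanifolds. The use of jets to detect a stabiliser goes back to \cite{Och,GG}. Combining jets with Rosenlicht's theorem is an idea from the theory of rigid geometric structures \cite{Gro,Dum}.

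\section{Preliminaries}

A \emph{variety} is an irreducible and reduced complex space, and subvarieties are closed. The Zariski topology is the algebraic one on an algebraic variety and the analytic one on a compact complex space.

\subsection{Reminder on unipotent groups}

Let $\bU$ be a complex unipotent group acting algebraically on an irreducible algebraic variety $V$. We use the following facts, see \cite{PV}.
\begin{enumerate}
\item[(U1)] The algebraic subgroups of $\bU$ are the exponentials of the complex subalgebras, and homogeneous spaces of $\bU$ are affine spaces. If $V$ is affine, all orbits are closed.
\item[(U2)] There are finitely many invariant rational functions on $V$ whose differentials, at a general point, have the tangent space of the orbit as their common kernel (Rosenlicht).
\item[(U3)] If $V$ is affine, an invariant rational function is a quotient of invariant regular functions. If $V\subset\PP(E)$ for a $\bU$-module $E$, it is a quotient of two invariant elements of the homogeneous coordinate ring of the same positive degree.
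\end{enumerate}
The last item holds because the denominators of an invariant function form a non-zero $\bU$-module, which contains a fixed vector. It follows that an affine $V$ without non-constant invariant regular functions is a single orbit.

A holomorphic vector bundle is called \emph{unipotent} if it has a filtration by subbundles whose quotients are trivial line bundles.

\subsection{The universal cover and sub-nilmanifolds}

We fix a complex nilmanifold $M=(\Gamma\backslash G,J)$ of complex dimension $n$. A connected subgroup $G_0\subset G$ is \emph{rational} if $\Gamma\cap G_0$ is a lattice in $G_0$. There are countably many rational subgroups. Every subgroup $\Delta\subset\Gamma$ is a lattice in a unique rational subgroup, its \emph{Malcev closure}. The dimension of the Malcev closure is the cohomological dimension of $\Delta$, and $\Delta$ is Zariski dense in its complexification \cite[Ch.~II]{Rag}.

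Complexifications are written in bold, so $\bG$ is the unipotent group with Lie algebra $\g_\C=\g^{1,0}\oplus\g^{0,1}$. Put
\[
\bH=\exp\g^{0,1},\qquad D=\bG/\bH\cong\C^n,
\]
and let $o\in D$ be the base point. An element $\xi\in\g_\C$ induces an algebraic vector field $\xi_D$ on $D$. We need the theorem of \cite{HRSTW} in the following form, and include the short proof.

\begin{lem}\label{lem: D}
The map $(G,J)\to D$, $g\mapsto go$, is a $G$-equivariant biholomorphism.
\end{lem}

\begin{proof}
The differential at the identity is the complex linear isomorphism $\g\to\g_\C/\g^{0,1}$, so by equivariance the map is locally biholomorphic. The orbit map $\bG\to\bG/\bH\times\bG/\overline{\bH}$ is injective with open image, and its image is closed by (U1). Thus it is bijective. It intertwines complex conjugation with the involution $(a\bH,b\overline{\bH})\mapsto(\bar b\bH,\bar a\overline{\bH})$, and the induced bijection of fixed loci is $G\to D$.
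\end{proof}

From now on $\pi\colon D\to M=\Gamma\backslash D$ is the universal covering. The group $G$ acts on $D$ freely, properly and transitively. The tangent bundle of $M$ is associated with the principal $\bH$-bundle $\Gamma\backslash\bG\to M$ and the module $\g_\C/\g^{0,1}$. So $T_M$ is unipotent and $K_M$ is trivial.

Let $G_0\subset G$ be a connected subgroup and $y\in D$. The orbit $G_0y$ is a closed submanifold of real dimension $\dim G_0$, and $T_y(\bG_0y)$ is the complex span of $T_y(G_0y)$. Hence
\begin{equation}\label{eq: complex orbit}
G_0y\text{ is complex}\iff G_0y=\bG_0y\iff 2\dim_\C\bG_0y\le\dim G_0 .
\end{equation}
The last condition is Zariski closed in $y$. For $y=go$ it says that $\Ad(g^{-1})\g_0$ is $J$-invariant.

\begin{defin}
A \emph{sub-nilmanifold} of $M$ is a subset $\pi(G_0y)$, where $G_0$ is rational and the orbit $G_0y$ is complex.
\end{defin}

A sub-nilmanifold is an embedded complex submanifold. It is isomorphic to $(\Gamma\cap G_0)\backslash G_0$ with a left-invariant complex structure.

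\subsection{Kodaira dimension}

The Kodaira dimension $\kappa$ of a compact variety is that of a resolution. It is invariant under finite \'etale covers, and $\kappa(X')\ge\kappa(X)$ if $X'\to X$ is surjective and generically finite. If $\kappa(X)\ge0$, a suitable resolution of $X$ carries the Iitaka fibration. This is a holomorphic map onto a projective manifold of dimension $\kappa(X)$ whose very general fibre is smooth, connected and of Kodaira dimension zero. No K\"ahler hypothesis is needed for these facts \cite[\S\S5--6]{Uen}. A variety of general type is Moishezon, so it has a projective resolution.

\section{Complements on quotients by rational subgroups}\label{sect: quotients}

Let $X$ be a compact normal variety and $f\colon X\to M$ a finite holomorphic map with image $Z$. Choose a connected component $\tX$ of $X\times_MD$ and let $\Gamma_X\subset\Gamma$ be its stabiliser. Then $X=\Gamma_X\backslash\tX$, and the projection
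\[
u\colon\tX\to D
\]
is finite and $\Gamma_X$-equivariant. Its image $\tZ$ is an irreducible component of $\pi^{-1}(Z)$, and $\Gamma_X$ has finite index in the stabiliser of $\tZ$ in $\Gamma$. If $X$ is the normalisation of $Z$, then $\tX$ is the normalisation of $\tZ$ and $\Gamma_X$ is the full stabiliser. In particular, this stabiliser acts cocompactly on $\tZ$.

The first two lemmas produce rational subgroups.

\begin{lem}\label{lem: bialgebraic}
Let $W\subset D$ be an analytic subvariety on which a subgroup $\Delta\subset\Gamma$ acts cocompactly, and let $G_1$ be the Malcev closure of $\Delta$. Then the Zariski closure of $W$ is an orbit of $\bG_1$. If $W$ is algebraic, it is an orbit of $G_1$.
\end{lem}

\begin{proof}
The Zariski closure $V$ is irreducible and stable under $\Delta$, hence under $\bG_1$. An invariant regular function on $V$ induces a holomorphic function on the compact connected space $\Delta\backslash W$, so it is constant. Therefore $V$ is a single orbit, and $V\cong\C^k$ for some $k$.

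If $W=V$, then $\Delta\backslash W$ is a closed aspherical manifold of real dimension $2k$, so $\dim G_1=2k$. An orbit of $G_1$ in $W$ is then open and closed.
\end{proof}

\begin{lem}\label{lem: Baire}
Let $W\subset D$ be an analytic subvariety. Suppose that for every $y$ in a non-meagre subset of $W$ we are given a rational subgroup $G_y$ such that $G_yy$ is complex and contained in $W$. Then there is a rational subgroup $G_1$ such that $G_y=G_1$ for all $y$ in a dense subset of some non-empty open subset of $W$. This subgroup preserves $W$, and all its orbits in $W$ are complex.
\end{lem}

\begin{proof}
The first claim holds because there are only countably many rational subgroups. For $g\in G_1$ the analytic set $W\cap g^{-1}W$ contains a non-empty open subset of $W$, so it equals $W$. The same reasoning applies to the locus in $W$ where \eqref{eq: complex orbit} holds.
\end{proof}

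The next lemma is a version of results of Campana \cite{Cam} and Katzarkov \cite{Kat} on nilpotent quotients of K\"ahler groups. Since we need it for singular varieties, we give a direct proof based on the $dd^c$-lemma \cite{DGMS}.

\begin{lem}\label{lem: Hodge}
Let $Y$ be a compact normal Moishezon variety and $\tY\to Y$ a Galois covering whose group embeds in a simply connected nilpotent Lie group $U$. If $\tY$ contains no compact curve, then $Y$ has a finite holomorphic map to an abelian variety. In particular $Y$ is projective.
\end{lem}

\begin{proof}
Let $\mu\colon\hat Y\to Y$ be a resolution with $\hat Y$ projective, and let $\rho\colon\pi_1(\hat Y)\to U$ be the monodromy. As $U$ is contractible, $\rho$ is the holonomy of a $\fu$-valued $1$-form $\omega$ with $d\omega+\frac12[\omega,\omega]=0$. Let $\fu=\fu_1\supset\fu_2\supset\cdots$ be the lower central series.

We first arrange that $d^c\omega=0$. Suppose $d^c\omega$ takes values in $\fu_i$. Then $dd^c\omega=[d^c\omega,\omega]$ takes values in $\fu_{i+1}$. By the $dd^c$-lemma, $d^c\omega\equiv d^cd\varphi$ modulo $\fu_{i+1}$ for a $\fu_i$-valued function $\varphi$. The gauge transformation $\exp(-\varphi)$ changes $\omega$ to $\omega-d\varphi$ modulo $\fu_{i+1}$, after which $d^c\omega$ takes values in $\fu_{i+1}$. After finitely many steps $d^c\omega=0$. Hodge theory then gives
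\[
\omega=\operatorname{Re}\alpha+d^c\psi
\]
with a $\fu_\C$-valued holomorphic $1$-form $\alpha$ and a $\fu$-valued function $\psi$.

Let $h\colon C\to\hat Y$ be a holomorphic map from a compact connected Riemann surface. We claim that $\rho\circ h_*$ is trivial if and only if $h^*\alpha=0$. Assume one of the two conditions, and suppose that $h^*\omega$ takes values in $\fu_i$. Modulo $\fu_{i+1}$ this form is $d$-closed and $d^c$-closed. So it is harmonic, and it equals $\operatorname{Re}h^*\alpha$ modulo $\fu_{i+1}$. If $h^*\alpha=0$ it vanishes. If the holonomy is trivial, its periods are zero and it vanishes as well. By induction $h^*\omega=0$, which implies both conditions.

The form $\alpha$ comes from the Albanese variety $A$ of $\hat Y$. Let $A'\subset A$ be the largest abelian subvariety on which it vanishes, and let $b\colon\hat Y\to A/A'$ be the induced map. Then $h^*\alpha=0$ if and only if the Jacobian of $C$ maps into $A'$, that is, if and only if $b\circ h$ is constant. On the other hand, $\rho\circ h_*$ is trivial if and only if $\mu\circ h$ lifts to $\tY$, that is, if and only if $\mu\circ h$ is constant. So $b$ and $\mu$ contract the same curves.

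The fibres of $\mu$ are connected and projective, and $Y$ is normal. Hence $b=\beta\circ\mu$ for a holomorphic map $\beta$. If $\beta$ had a fibre of positive dimension, its preimage in $\hat Y$ would contain a curve contracted by $b$ but not by $\mu$. Thus $\beta$ is finite.
\end{proof}

\begin{defin}
A holomorphic map $p\colon X\to Y$ of compact normal varieties is a \emph{nilmanifold fibration} if it is a topological fibre bundle, its fibres are complex nilmanifolds, and near every point of $X$ it is isomorphic to a projection $\mathbb B\times\Sigma\to\Sigma$ with $\mathbb B$ a ball.
\end{defin}

The complex structure of the fibres is allowed to vary. If $X$ is smooth, then so is $Y$, and $p$ is a submersion.

\begin{prop}\label{prop: quotient}
With the notation from the beginning of this section, let $G_0$ be a rational subgroup such that
\begin{enumerate}
\item[(a)] $G_0$ preserves $\tZ$ and its orbits in $\tZ$ are complex,
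\item[(b)] $G_0$ is normalised by $\Gamma_X$,
\item[(c)] $G_0$ preserves the branch locus of $u$ over $\tZ_\reg$.
\end{enumerate}
Then the action of $G_0$ lifts to $\tX$. Its orbits induce a nilmanifold fibration $p\colon X'\to Y$ on a finite \'etale cover $X'$ of $X$, with the following properties.
\begin{enumerate}
\item[(i)] The pluricanonical forms on $X'$ and on $Y$ correspond to each other. In particular $\kappa(Y)=\kappa(X)$.
\item[(ii)] $Y$ has the Galois covering $\tY=G_0\backslash\tX$, which contains no compact curve.
\item[(iii)] If $Y$ is Moishezon, it is finite over an abelian variety.
\end{enumerate}
If $X$ is the normalisation of $Z$, one can take $X'=X$, and $f$ maps the fibres of $p$ isomorphically onto sub-nilmanifolds.
\end{prop}

\begin{proof}
Write $\dim G_0=2k$. By \eqref{eq: complex orbit} the groups $G_0$ and $\bG_0$ have the same orbits in $\tZ$.

\emph{Lifting the action.} By (c), the simply connected group $\bG_0$ preserves the open subset of $\tZ_\reg$ over which $u$ is unramified. So its action lifts uniquely to the preimage of this subset. The lift extends holomorphically to $\tX$, because $\bG_0\times\tX$ is normal and $u$ is finite. The action of $G_0$ on $\tX$ is free and proper. The preimage of an orbit in $\tZ$ is a finite disjoint union of closed $G_0$-orbits, so $G_0$ and $\bG_0$ also have the same orbits in $\tX$.

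By (b) and the uniqueness of the lift, $G_0\rtimes\Gamma_X$ acts on $\tX$. The rule $\gamma\mapsto(\gamma^{-1},\gamma)$ defines a homomorphism from $\Gamma_X\cap G_0$ to the finite group of automorphisms of $\tX$ over $\tZ$. Its kernel $\Gamma_0$ is a lattice in $G_0$, on which the two actions agree. A subgroup of a finitely generated nilpotent group is an intersection of subgroups of finite index. We may therefore pass to a subgroup of finite index in $\Gamma_X$ and assume $\Gamma_X\cap G_0=\Gamma_0$. This replaces $X$ by $X'$, and we continue to write $X$. If $u$ is the normalisation, nothing has changed and $\Gamma_0=\Gamma\cap G_0$.

\emph{The quotient.} Let $y\in\tZ$, and let $T\subset D$ be a small complex submanifold of codimension $k$ through $y$, transverse to $G_0y$. We may assume that $G_0\times T\to D$ is an open embedding. Put $\Sigma=u^{-1}(T)$, so that $G_0\times\Sigma\to\tX$ is a homeomorphism onto an open set. Choose $\xi_1,\dots,\xi_k\in\g_{0,\C}$ whose vector fields are independent at $y$. After shrinking $T$, the formula
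\[
(t,z)\longmapsto\exp\Bigl(\sum t_i\xi_i\Bigr)z
\]
maps $\mathbb B\times T$ biholomorphically onto an open subset of $D$, where $\mathbb B\subset\C^k$ is a small ball. The same formula maps $\mathbb B\times\Sigma$ biholomorphically onto the preimage of this subset in $\tX$. Hence $\Sigma$ is normal and the projection $G_0\Sigma\to\Sigma$ is holomorphic. These slices are the charts of a normal complex structure on $\tY=G_0\backslash\tX$.

The group $\Lambda=\Gamma_X/\Gamma_0$ is a discrete subgroup of the simply connected nilpotent group $N_G(G_0)/G_0$. It acts freely and properly on $G_0\backslash D$, hence on $\tY$. Put $Y=\Lambda\backslash\tY$. Locally on $Y$, the induced map $p\colon X\to Y$ is isomorphic to $\Gamma_0\backslash G_0\Sigma\to\Sigma$. So it is a nilmanifold fibration.

\emph{Proof of} (i). The relative tangent bundle $T_{X/Y}$ is a subbundle of $f^*T_M$ and a quotient of the flat bundle $\Gamma_X\backslash(\tX\times\g_{0,\C})$. Both of these bundles are unipotent, and so are their exterior powers. Running through the filtrations gives non-zero maps $\mathcal O_X\to\det T_{X/Y}\to\mathcal O_X$. Their composition is a non-zero constant, so $\det T_{X/Y}$ is trivial. If $\hat Y\to Y$ is a resolution, then $\hat X=X\times_Y\hat Y$ is a resolution of $X$. The map $\hat X\to\hat Y$ has connected fibres, and $K_{\hat X}$ is the pull-back of $K_{\hat Y}$. This proves (i).

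\emph{Proof of} (ii) \emph{and} (iii). An irreducible compact curve in $\tY$ would give a subvariety of $\tX$, and hence of $\tZ$, of dimension $k+1$ on which $\Gamma_0$ acts cocompactly. By Lemma~\ref{lem: bialgebraic} this subvariety of $\tZ$ lies in an orbit of $\bG_0$, which has dimension $k$. This contradiction proves (ii), and (iii) follows from Lemma~\ref{lem: Hodge}.
\end{proof}

\section{Subvarieties fibred in nilmanifolds}

\subsection{Setting and main theorems}

Let $M=(\Gamma\backslash G,J)$ be an arbitrary complex nilmanifold. Let $Z\subset M$ be a subvariety, $X$ its normalisation and $\tZ\subset D$ an irreducible component of $\pi^{-1}(Z)$. We denote by $G_0$ the identity component of the closed subgroup $\{g\in G\mid g\tZ=\tZ\}$.

\begin{thm}\label{thm: main}
In this situation the following holds.
\begin{enumerate}
\item[(i)] The subgroup $G_0$ is rational, and its orbits in $\tZ$ are complex.
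\item[(ii)] These orbits induce a nilmanifold fibration $p\colon X\to Y$ whose fibres map isomorphically onto sub-nilmanifolds of $M$.
\item[(iii)] The base $Y$ is a normal projective variety of general type and is finite over an abelian variety.
\item[(iv)] The map $p$ is the Iitaka fibration, and $\kappa(Z)=\dim Y=\dim Z-\frac12\dim G_0$.
\end{enumerate}
In particular $\kappa(Z)\ge0$, with equality if and only if $Z$ is a sub-nilmanifold. Every subvariety without non-constant meromorphic functions is a sub-nilmanifold.
\end{thm}

\begin{thm}\label{thm: finite}
Let $X$ be a compact normal variety with a finite holomorphic map $f\colon X\to M$. Then a finite \'etale cover of $X$ has a nilmanifold fibration over a projective variety of general type, which has dimension $\kappa(X)$ and is finite over an abelian variety. If $\kappa(X)=0$, then $f$ is an \'etale covering of a sub-nilmanifold.
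\end{thm}

Applying the last statement to a Stein factorisation gives the following characterisation.

\begin{cor}
Let $X$ be a compact complex manifold with a holomorphic map to a complex nilmanifold which is generically finite onto its image. Then $X$ is bimeromorphic to a complex nilmanifold if and only if $\kappa(X)=0$.
\end{cor}

\begin{rem}
The graph of a holomorphic map between complex nilmanifolds has Kodaira dimension zero, so it is a sub-nilmanifold of the product. This recovers Wehler's theorem \cite[Theorem~A]{Weh} that such maps are affine.
\end{rem}

\subsection{Proof of Theorem \ref{thm: main}}

We may assume that $m=\dim Z$ is positive. Let
\[
\fs=\{\xi\in\g_\C\mid\xi_D\text{ is tangent to }\tZ_\reg\},\qquad\bS=\exp\fs .
\]
This is the connected stabiliser of $\tZ$ in $\bG$, so $G_0\subset\bS$. Let $k$ be the maximal dimension of an $\bS$-orbit in $\tZ$. At this point we do not know that $\bS$ is related to the real group $G$, or that its orbits have closed image in $M$. Both facts will come from the next proposition.

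Let $\hat X\to Z$ be a resolution which is an isomorphism over $Z_\reg$, and put $\tZ^\circ=\tZ\cap\pi^{-1}(Z_\reg)$. This is a connected manifold.

\begin{prop}\label{prop: Wronskian}
There are pluricanonical forms $s_0\neq0,s_1,\dots,s_l$ on $\hat X$, all of the same degree, such that the meromorphic map $\phi=(s_0:\dots:s_l)$ satisfies
\[
\ker d_y(\phi\circ\pi|_{\tZ})=T_y(\bS y)
\]
for all $y$ in a dense open subset of $\tZ^\circ$. In particular $\kappa(Z)\ge m-k$.
\end{prop}

\begin{proof}
For $y\in\tZ^\circ$ let $\fs_r(y)$ be the space of all $\xi\in\g_\C$ such that $(\xi_D\varphi)|_{\tZ}$ has vanishing $r$-jet at $y$ for every holomorphic germ $\varphi$ on $(D,y)$ that vanishes on $\tZ$. These spaces decrease with $r$, and by the identity theorem their intersection is $\fs$. We fix $y_0\in\tZ^\circ$ and $r\ge1$ with $\fs_r(y_0)=\fs$.

\emph{Step 1: the Wronskian.} Let $X^\sharp=\hat X\times_X\tX$, with its natural map $v\colon X^\sharp\to\tZ$, and put
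\[
Q=\{(x,g)\in X^\sharp\times\bG\mid v(x)=go\}.
\]
This connected manifold has commuting actions of $\Gamma_X$ on the left and of $\bH$ on the right, and the quotient by both is $\hat X$. The part $Q^\circ$ lying over $\tZ^\circ$ is the connected submanifold $\{g\mid go\in\tZ^\circ\}$ of $\bG$.

Let $E=\mathcal O_{D,o}/\mathfrak m_o^{r+1}$, which is a finite-dimensional algebraic $\bH$-module. Let $\mathcal J$ be the bundle of $r$-jets of holomorphic functions on $\hat X$, and let $e$ be its rank. It has a filtration with quotients $S^i\Omega^1_{\hat X}$ for $0\le i\le r$, so
\[
\det\mathcal J=K_{\hat X}^{\otimes\nu},\qquad\nu=\binom{m+r}{m+1}>0 .
\]
We use the same letters for pull-backs of these bundles. For $(x,g)\in Q$ define
\[
\theta_{(x,g)}\colon E\to\mathcal J_x,\qquad\varphi\longmapsto\text{the $r$-jet at $x$ of }\varphi\circ g^{-1}\circ v .
\]
The bundle map $\theta$ is holomorphic, $\Gamma_X$-invariant and $\bH$-equivariant. Its top exterior power is a holomorphic section
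\[
w=\textstyle\bigwedge^e\theta\quad\text{of}\quad(\bigwedge^eE)^*\otimes K_{\hat X}^{\otimes\nu}
\]
on all of $Q$. On $Q^\circ$ the map $\theta_g$ is surjective, and its kernel is the image in $E$ of the ideal of $g^{-1}\tZ$ at $o$. So we obtain an $\bH$-equivariant holomorphic map
\[
j=[w]\colon Q^\circ\to\PP\bigl((\textstyle\bigwedge^eE)^*\bigr),
\]
which sends $g$ to the Pl\"ucker point of $\ker\theta_g$.

\emph{Step 2: the kernel of $dj$.} We write tangent vectors to $Q^\circ\subset\bG$ at $g$ as $\xi g$ with $\xi\in\g_\C$. Such a vector projects to $\xi_D(go)\in T\tZ$. We claim that
\begin{equation}\label{eq: kernel}
\fs g\subset\ker d_gj\subset\fs_r(go)\,g .
\end{equation}
If $\xi\in\fs$, then $(\exp(t\xi)g)^{-1}\tZ$ does not depend on $t$, which gives the first inclusion. For the second, let $g(t)$ be a holomorphic curve in $Q^\circ$ with $g(0)=g$ and $g'(0)=\xi g\in\ker d_gj$. Let $\varphi$ be a germ at $go$ that vanishes on $\tZ$. The class of $\varphi\circ g(t)$ in $E$ lies in $\ker\theta_{g(t)}$, and these subspaces are stationary to first order at $t=0$. So the derivative at $t=0$, which is the class of $(\xi_D\varphi)\circ g$, lies in $\ker\theta_g$. This says that $\xi\in\fs_r(go)$.

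Over $y_0$ both inclusions in \eqref{eq: kernel} are equalities. By semicontinuity, $\ker d_gj=\fs g$ outside a proper analytic subset of $Q^\circ$.

\emph{Step 3: invariants.} Let $V$ be the Zariski closure of $j(Q^\circ)$. It is irreducible and $\bH$-stable. By (U2) and (U3) there are $\bH$-invariant elements $\Phi_0\ne0,\Phi_1,\dots,\Phi_l$ of its homogeneous coordinate ring, of a common degree $c\ge1$, with the following property. At a general point of $V$, the kernel of the differential of $(\Phi_0:\dots:\Phi_l)$ is the tangent space of the $\bH$-orbit.

The section $s_i=\Phi_i(w)$ is holomorphic on $Q$ and invariant under $\Gamma_X$ and $\bH$. It therefore descends to a section of $K_{\hat X}^{\otimes c\nu}$ on $\hat X$. Since $j$ has Zariski dense image, $s_0\ne0$, and a general $g\in Q^\circ$ is mapped to a general point of $V$.

At such a point, a tangent vector is killed by the differential of the pull-back of $\phi$ if and only if its image under $dj$ is tangent to the $\bH$-orbit. By equivariance this means that it lies in $\ker d_gj+T_g(g\bH)$. Projecting to $\tZ$ and using Step 2, we find that the kernel at $go$ is $T_{go}(\bS go)$.
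\end{proof}

We can now prove the theorem. After a further modification of $\hat X$ we may assume that $\phi$ is holomorphic. For $y$ in a dense open subset of $\tZ$, the map $\hat X\to Z$ is an isomorphism over a neighbourhood of $\pi(y)$, and $\phi$ has constant rank $m-k$ there. By Proposition~\ref{prop: Wronskian}, the germ of the fibre of $\phi$ at this point is the image of the germ of $\bS y$ at $y$.

Let $Z_y\subset M$ be the image of the irreducible component of the fibre through this point. It is a compact subvariety of dimension $k$. By (U1) the orbit $\bS y$ is a closed algebraic subvariety of $D$. It has dimension $k$, and a non-empty open subset of it lies in $\pi^{-1}(Z_y)$. So $\bS y$ is an irreducible component of $\pi^{-1}(Z_y)$, and its stabiliser in $\Gamma$ acts cocompactly on it. Lemma~\ref{lem: bialgebraic} shows that
\[
\bS y=G_yy
\]
for a rational subgroup $G_y$ of dimension $2k$.

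By Lemma~\ref{lem: Baire}, some rational subgroup $G_1$ of dimension $2k$ preserves $\tZ$. Then $G_1\subset G_0\subset\bS$. The group $G$ acts freely, and the $\bS$-orbits in $\tZ$ have real dimension at most $2k$. Hence $G_1=G_0$, and $G_0y=\bS y$ for every $y\in\tZ$. This proves (i).

By its definition $G_0$ is normalised by $\Gamma_X$, and the normalisation map has no branch points over $\tZ_\reg$. So Proposition~\ref{prop: quotient} gives the fibration $p\colon X\to Y$ in (ii), and
\[
m-k=\dim Y\ge\kappa(Y)=\kappa(Z)\ge m-k .
\]
Thus $Y$ is of general type and in particular Moishezon. Now (iii) and (iv) follow from the same proposition.

Finally, $Y$ is a point if and only if $\tZ$ is a single orbit of $G_0$, that is, if and only if $Z$ is a sub-nilmanifold. Since $Y$ is projective, this is the case whenever all meromorphic functions on $Z$ are constant. \qed

\subsection{Proof of Theorem \ref{thm: finite}}

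To control ramification we need to know the divisors on $M$. The following lemma uses the averaging method of \cite{FGV}, where the inclusion $[\g,\g]\subset\fk$ is proved under the additional assumption that $\fk$ is a holomorphic subalgebra.

\begin{lem}\label{lem: divisors}
Let $B\subset M$ be a non-zero reduced effective divisor. Then there is a rational normal subgroup $K\subset G$ with $J$-invariant Lie algebra such that $A=\Gamma K\backslash G$ is an abelian variety and $B$ is the preimage of a divisor on $A$.
\end{lem}

\begin{proof}
Let $\eta\in\bigwedge^2\g^*$ be the invariant form with $\int_M\eta\wedge\alpha=\int_B\alpha$ for all invariant forms $\alpha$ of degree $2n-2$. It is closed, real and of type $(1,1)$. Let $\mathrm{vol}$ be the invariant volume form of total mass one. For $v\in\g$ we have
\[
\eta(v,Jv)=\int_B\iota_{Jv}\iota_v\mathrm{vol}\ge0,
\]
with equality if and only if the left-invariant vector field $v$ is tangent to $B_\reg$. The kernel $\fk$ of $\eta$ thus consists exactly of these tangent fields. It is a $J$-invariant subalgebra, and $\eta$ defines a Hermitian metric on $\fn=\g/\fk$.

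We show that $\fk$ is an ideal. For $v\in\fk$ the nilpotent endomorphism of $\fn$ induced by $\ad v$ is infinitesimally symplectic, because $d\eta=0$. Write it as $L(v)+P(v)$, where $L(v)$ commutes and $P(v)$ anticommutes with $J$. Then $L(v)$ is skew-Hermitian and $P(v)$ is symmetric. The integrability of $J$ gives $P(Jv)=JP(v)$.

The element $v-iJv$ acts nilpotently on $\fn^{1,0}$, and it acts there as $L(v)-iL(Jv)$. The complex traces of $L(v)$ and $L(Jv)$ are purely imaginary, so both vanish. Apply this to $[v,Jv]\in\fk$. Since
\[
L([v,Jv])=[L(v),L(Jv)]+[P(v),JP(v)]=[L(v),L(Jv)]-2JP(v)^2,
\]
we get $\tr P(v)^2=0$, so $P(v)=0$. Then $L(v)$ is skew-Hermitian and nilpotent, hence zero.

So $\fk$ is an ideal and $\fn$ is a nilpotent Lie algebra with a K\"ahler structure. Such a metric is flat \cite{Han}, which forces $\fn$ to be abelian \cite[Theorem~2.4]{Mil}. Thus $[\g,\g]\subset\fk$.

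The left-invariant fields in $\fk$ are real analytic and tangent to $B_\reg$. Hence $\pi^{-1}(B)$ is preserved by right multiplication with the normal subgroup $K=\exp\fk$, and so also by left multiplication. The identity component of the stabiliser of $\pi^{-1}(B)$ in $G$ contains $K\supset[G,G]$. It is therefore normal, its Lie algebra consists of tangent left-invariant fields, and it equals $K$. It follows that $\Gamma K$ is closed, that $K$ is rational, and that $B$ is the preimage of a divisor $B_A$ on the complex torus $A$. No non-zero constant vector field is tangent to $B_A$. Averaging $B_A$ as above gives a K\"ahler form with integral class, so $A$ is an abelian variety.
\end{proof}

\begin{lem}\label{lem: kappa zero}
If $F$ is a compact normal variety with $\kappa(F)=0$, then every finite map $f\colon F\to M$ is an \'etale covering of a sub-nilmanifold.
\end{lem}

\begin{proof}
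We have $0\le\kappa(f(F))\le\kappa(F)$, so $f(F)$ is a sub-nilmanifold by Theorem~\ref{thm: main}. We may thus assume that $f$ is surjective. Suppose it is not \'etale. By purity its branch locus is a non-zero divisor, and we take $K$ and $A$ as in Lemma~\ref{lem: divisors}.

Proposition~\ref{prop: quotient} applies to $K$. It gives an \'etale cover $F'\to F$ and a nilmanifold fibration $F'\to Y$ with $\kappa(Y)=0$. By construction $f$ induces a finite surjective map $Y\to A$. A finite surjective map from a normal variety of Kodaira dimension zero to an abelian variety is \'etale, by the theorem of Kawamata and Viehweg \cite{KV}, \cite[Theorem~13]{Kaw81}. So $F'\to M$ is \'etale on the base and on the fibres. Hence it is \'etale, which is a contradiction.
\end{proof}

Now let $f\colon X\to M$ be any finite map, with the notation of Section~\ref{sect: quotients}. Then $\kappa(X)\ge\kappa(Z)\ge0$. Put $m=\dim X$ and $k=m-\kappa(X)$. Let $X_t\subset X$ be the image of a very general fibre of the Iitaka fibration. By Lemma~\ref{lem: kappa zero}, the normalisation of $X_t$ is \'etale over a $k$-dimensional sub-nilmanifold.

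Let $\tX^\circ\subset\tX$ be the connected dense open subset on which $u$ is a local isomorphism to $\pi^{-1}(Z_\reg)$ and the Iitaka map is a holomorphic submersion. We apply Lemma~\ref{lem: Baire} to the sub-nilmanifolds $f(X_t)$ passing through a small open subset of $\tX^\circ$, which we identify with its image in $\tZ$. This yields a rational subgroup $G_0$ of dimension $2k$ which satisfies condition (a) of Proposition~\ref{prop: quotient}.

The tangent spaces to the orbits of $G_0$ and the tangent spaces to the Iitaka fibres form two holomorphic distributions on $\tX^\circ$. They agree on a dense subset of a non-empty open set, hence everywhere. The second distribution is $\Gamma_X$-invariant. So for $\gamma\in\Gamma_X$ the groups $G_0$ and $\gamma G_0\gamma^{-1}$ have tangent orbits at some point. Since $G$ acts freely, they are equal. This is condition (b).

It remains to check (c). The branch locus of $u$ over $\tZ_\reg$ is a divisor, and it suffices to show that it is tangent to the orbits. Suppose that one component is not. Near a general point of this component there are coordinates $w_1,\dots,w_m$ on $\tZ$ in which the branch locus is $\{w_1=0\}$ and the orbits are given by fixing $w_{k+1},\dots,w_m$.

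Over a small polydisc, some connected component of $\tX$ is the cyclic cover $w_1=z^a$ with $a\ge2$. Its slices with $w_{k+1},\dots,w_m$ fixed are connected manifolds of dimension $k$, tangent to the Iitaka fibres on $\tX^\circ$. Choose a slice through a point of $\tX^\circ$ that lies over a very general fibre $X_t$. This slice is an open subset of the normalisation of $X_t$, but its map to $M$ is not an immersion along $z=0$. This contradicts Lemma~\ref{lem: kappa zero} and proves (c).

Proposition~\ref{prop: quotient} now gives a nilmanifold fibration $X'\to Y$ with $\dim Y=m-k=\kappa(X)=\kappa(Y)$. So $Y$ is of general type, and hence finite over an abelian variety. The last statement of the theorem is Lemma~\ref{lem: kappa zero}. \qed

\section{Entire curves, fibrations and Dolbeault cohomology}

\subsection{Entire curves}

An \emph{entire curve} is a non-constant holomorphic map from $\C$. For a subvariety $Z\subset M$ let $\Exc(Z)$ be the union of the images of all entire curves in $Z$.

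\begin{thm}\label{thm: entire}
Let $M$ be a complex nilmanifold.
\begin{enumerate}
\item[(i)] Let $W$ be an irreducible algebraic variety and $h\colon W\to D$ a holomorphic map. Then the Zariski closure of $\pi(h(W))$ is a sub-nilmanifold. In particular this holds for the closure of an entire curve in $M$ and of the image of an algebraic subvariety of $D$.
\item[(ii)] For every subvariety $Z$, the set $\Exc(Z)$ is closed and analytic, and it is the union of the sub-nilmanifolds of positive dimension in $Z$. One has $\Exc(Z)\ne Z$ if and only if $Z$ is of general type.
\item[(iii)] A subvariety is Kobayashi hyperbolic if and only if it contains no sub-nilmanifold of positive dimension.
\end{enumerate}
\end{thm}

We use the following theorem of Cadorel, Deng and Yamanoi \cite{CDY}, which extends Yamanoi's result \cite{Yam} on entire curves. Let $\hat Y$ be a projective manifold of general type with a map to an abelian variety that is generically finite onto its image. Then there is a proper algebraic subset of $\hat Y$ such that every holomorphic map from the punctured disc to $\hat Y$ with image not contained in this subset extends over the puncture.

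\begin{proof}
Let $Z$ be a subvariety and $p\colon X\to Y$ its fibration from Theorem~\ref{thm: main}. The quoted theorem applies to a projective resolution of $Y$. So there is a proper algebraic subset $\Xi\subset Y$ such that every holomorphic map from a smooth connected algebraic curve $C$ to $Y$, with image not in $\Xi$, extends to the smooth compactification $\overline C$. If the map lifts to $\tY$, so does its extension, because $\pi_1(C)\to\pi_1(\overline C)$ is surjective. By Proposition~\ref{prop: quotient}(ii) it is then constant. We have shown:
\begin{equation}\label{eq: curves}
\text{a holomorphic map $C\to\tY$ is constant unless its image in $Y$ lies in $\Xi$.}
\end{equation}

For (i) we may assume that $W$ is smooth. The Zariski closure $Z$ of $\pi(h(W))$ is irreducible, and $h(W)$ lies in a component $\tZ$ but not in its non-normal locus. So $h$ lifts to $\tX$ and induces a map $W\to\tY$ whose image in $Y$ is Zariski dense. Choose a point of $W$ that is not mapped to $\Xi$. Every other point is joined to it by an irreducible algebraic curve, so $W\to\tY$ is constant by \eqref{eq: curves}. Hence $Y$ is a point and $Z$ is a sub-nilmanifold.

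A sub-nilmanifold of dimension $k>0$ is covered by $\C^k$, so it is a union of entire curves. Together with (i), this gives the description of $\Exc(Z)$ in (ii). If $Z$ is not of general type, then $\Exc(Z)=Z$ by Theorem~\ref{thm: main}. If it is, then $X=Y$. By \eqref{eq: curves}, all entire curves then lie in the union of the non-normal locus of $Z$ and the image of $\Xi$. This is a proper analytic subset, and induction on the dimension, applied to its components, shows that $\Exc(Z)$ is analytic.

Item (iii) follows from (ii) and Brody's criterion \cite[Theorem~3.6.3]{Kob}.
\end{proof}

\subsection{Fibrations and Dolbeault cohomology}

A rational $J$-invariant ideal of $\g$ defines a holomorphic fibration of $M$. There are no others, even if one allows singular fibres and an arbitrary base.

\begin{cor}\label{cor: fibrations}
Let $q\colon M\to Y$ be a surjective holomorphic map with connected fibres onto a variety. Then there is a rational $J$-invariant ideal $\g_0\subset\g$ such that the general fibres of $q$ are the images of orbits of $G_0=\exp\g_0$.
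\end{cor}

\begin{proof}
A general fibre is smooth with trivial normal bundle, so its canonical bundle is trivial. By Theorem~\ref{thm: main} it is a sub-nilmanifold. Lemma~\ref{lem: Baire} for $W=D$ gives a rational subgroup $G_0$ all of whose orbits are complex. As in the proof of Theorem~\ref{thm: finite}, these orbits are tangent to the fibres wherever $q$ is a submersion, and $\Gamma$ normalises $G_0$. By Zariski density $G_0$ is normal, and $\g_0$ is $J$-invariant because $G_0o$ is complex.
\end{proof}

Next we extend the Nomizu type theorem of \cite{HST} to submanifolds. For $Z=M$ the statement below is that theorem, which is used in the proof.

\begin{cor}\label{cor: Dolbeault}
Let $Z\subset M$ be a connected closed complex submanifold, and let $G_0$ be as in Theorem~\ref{thm: main}. Then the Dolbeault cohomology of $Z$ is computed by the forms whose lift to $\tZ$ is $G_0$-invariant.
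\end{cor}

\begin{proof}
Put $\Gamma_0=\Gamma\cap G_0$, and regard forms on $Z$ as $\Gamma_X$-invariant forms on $\tZ$. The operator
\[
\Av(\alpha)=\int_{\Gamma_0\backslash G_0}g^*\alpha\,dg,
\]
where $dg$ is the invariant probability measure, is a projection onto the $G_0$-invariant forms. It commutes with $\dbar$, so we have to show that $\ker\Av$ is $\dbar$-acyclic.

Filter the forms on $Z$ by the powers of the ideal generated by the pull-backs of $1$-forms on $Y$. This finite filtration is preserved by $\dbar$ and $\Av$. The graded pieces consist of smooth families of forms on the fibres of $p$, with coefficients in $\bigwedge^\bullet T^*_\C Y$. On them $\dbar$ and $\Av$ act fibrewise.

A left-invariant Hermitian metric on $G$ induces left-invariant metrics on the fibres. The fibrewise Dolbeault Laplacians $\Delta_y$ commute with the orthogonal projection $\Av$, and by \cite[Theorem~1.1]{HST} they are injective on its kernel. So $\Delta_y+\Av$ is a smooth family of invertible elliptic operators on compact manifolds, and its inverse preserves smooth dependence on $y$. Then $\dbar^*(\Delta_y+\Av)^{-1}$ is a contracting homotopy on each graded piece of $\ker\Av$.
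\end{proof}

\subsection{Two examples}

\begin{exam}
Consider the Lie algebra $\mathfrak h_7$ with $de^1=de^2=de^3=0$, $de^4=e^{12}$, $de^5=e^{13}$, $de^6=e^{23}$, and the complex structure $Je_{2i-1}=e_{2i}$. Choose a lattice for which $\mathfrak f=\langle e_3,\dots,e_6\rangle$ is not rational. By \cite[Section~5]{FRR} such lattices exist, and there is then no non-trivial rational $J$-invariant ideal. So $M$ has no fibration by Corollary~\ref{cor: fibrations} and no divisor by Lemma~\ref{lem: divisors}.

It has no curve either. Since $e^{12}$ is exact and semipositive, $e^1$ and $e^2$ vanish on the normalisation $C$ of any curve. The periods of $(e^1,e^2,e^3)$ on $C$ are then lattice points on an irrational line, so they are zero. Hence the holomorphic form $e^3+ie^4$ on $C$ has exact real part and vanishes. The curve is therefore a compact orbit of the central $J$-invariant ideal $\langle e_5,e_6\rangle$. This ideal would be rational, which is a contradiction. Thus $M$ has no proper subvariety of positive dimension, and every entire curve in $M$ is Zariski dense.
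\end{exam}

The last example, a variant of the construction of Inoue surfaces, shows that nilpotent cannot be replaced by solvable.

\begin{exam}\label{ex: solv}
Let $m\ge2$. Let $\mathcal H(R)$ be the Heisenberg group of dimension $2m+1$ over a ring $R$, with dilations $\delta_t(a,b,c)=(ta,tb,t^2c)$. Let $\lambda>1$ be the real root and $\mu$ a non-real root of $x^3-x-1$. Put
\[
G=\bigl(\mathcal H(\R)\times\mathcal H(\C)\bigr)\rtimes\R,
\]
where $t\in\R$ acts by $(\delta_{\lambda^t},\delta_{\mu^t})$. The two embeddings of $\Z[\lambda]$ make $\Gamma=\mathcal H(\Z[\lambda])\rtimes\Z$ a lattice in $G$.

The group $\mathcal H(\R)$ acts on $\C^m\times\C$ by complex affine maps, simply transitively on each level set of $\operatorname{Im}w-|z|^2$. This action is compatible with the dilations $(z,w)\mapsto(sz,s^2w)$. Hence $G$ acts simply transitively by biholomorphisms on
\[
\{(z,w)\mid\operatorname{Im}w<|z|^2\}\times\mathcal H(\C),
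\]
and $\Gamma\backslash G$ is a solvmanifold with a left-invariant complex structure.

The closed submanifold $\{(z,0,1)\mid z\ne0\}$ is preserved by $\Z\subset\Gamma$, which acts on it by $z\mapsto\lambda z$. So a Hopf manifold is immersed in $\Gamma\backslash G$. Its image has Kodaira dimension $-\infty$ and contains a Zariski dense entire curve. Its normalisation is covered by $\C^m\setminus\{0\}$, so it is not aspherical. Theorems~\ref{thm: main} and~\ref{thm: entire} therefore fail for solvmanifolds, even if solvmanifolds are allowed in place of sub-nilmanifolds.
\end{exam}

\end{document}
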